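\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SM}{\mathcal{SM}(H_g)}
\newcommand{\M}{\mathcal{M}(H_g)}

\begin{document}

\title{A Short Proof of the Rigidity of the Complex of Separating Meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charitos, Papadoperakis and Tsapogas proved that, in genus $g\geq6$, each
automorphism of the complex of separating meridians of a handlebody has a unique
extension to the complex of all meridians. We give a short elementary proof,
valid for $g\geq5$. It rests on the fact that any three meridians in a genus $2$
surface are linearly dependent in homology.
\end{abstract}

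\section{Definitions and results}

Let $S$ be a closed orientable surface of genus $g\geq3$. Harvey's complex of
curves $\mathcal{C}(S)$ \cite{Har} has a $k$-simplex for each set of $k+1$
isotopy classes of essential simple closed curves that can be drawn disjointly.
By a theorem of Ivanov \cite{Iva}, all its automorphisms are \emph{geometric},
meaning that they come from homeomorphisms of $S$.

Now let $S$ be the boundary of a handlebody $H_g$. A \emph{meridian} is an
essential simple closed curve in $S$ that bounds a disk in $H_g$. The curve
determines the disk up to isotopy, and disjoint meridians bound disjoint disks.
We may therefore work with curves throughout.

\begin{definition}
The complex of meridians $\M$, or disk complex \cite{MC}, is the full subcomplex
of $\mathcal{C}(S)$ spanned by the meridians. The complex $\SM$ is the full
subcomplex spanned by the meridians that separate $S$.
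\end{definition}

We prove the following theorem. For $g\geq6$ it is the main result of Charitos,
Papadoperakis and Tsapogas \cite{CPT}.

\begin{theorem}\label{main}
Let $g\geq5$. Each automorphism of $\SM$ is the restriction of exactly one
automorphism of $\M$.
\end{theorem}

Write $Mod(H_g)$ for the group of isotopy classes of homeomorphisms of $H_g$,
orientation reversing ones included. Korkmaz and Schleimer \cite{KS} proved that
the natural map $Mod(H_g)\to Aut(\M)$ is an isomorphism for $g\geq3$. Their
theorem is not used in the proof of Theorem \ref{main}. Together the two give

\begin{corollary}
For $g\geq5$ the natural map $Mod(H_g)\to Aut(\SM)$ is an isomorphism. In
particular, all automorphisms of $\SM$ are geometric.
\end{corollary}

A separating meridian $X$ that cuts off a solid torus determines a
non-separating meridian $\delta(X)$, that of the solid torus. As in \cite{CPT},
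the main step is to prove that automorphisms of $\SM$ respect the relation
$\delta(X)=\delta(Y)$.

Section \ref{prop} contains a construction of separating meridians from arcs and
shows that automorphisms preserve genus. Section \ref{triads} carries out the main
step by means of a single configuration, which we call a triad. The hypothesis
$g\geq5$ enters only there, in Lemma \ref{exist}; we make no claim for $g=3,4$.
In Section \ref{ext} we build the extension and prove that it is unique.

The proof of the main step in \cite{CPT} controls certain intersection numbers,
constructs an automorphism of the arc complex of a twice-holed surface of genus
$2$, and runs an induction on stripes. It relies on the rigidity theorems of
Korkmaz \cite{Kor} and Irmak--McCarthy \cite{IM}, and on Wajnryb's theorem that
the complex of cut systems is connected \cite{Wa}. None of this is needed here.
We use only elementary facts on curves and meridians, and point pushing. From
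\cite{CPT} we keep the formula for the extension, the idea of the uniqueness
argument, and the use of links to detect genus; for the last, see also
\cite{BM,KS}.

Triads are modelled on the \emph{sharing pairs} of Brendle and Margalit
\cite[Section 4.1]{BM}. They recognize two one-holed tori with a common
non-separating curve by means of a genus $2$ curve and three auxiliary curves
that cross it. Triples of sharing curves occur in \cite{BM2}, and related
hexagons of curves are studied by Kida \cite{Kid} and Kida--Yamagata \cite{KY}.
In a handlebody there is a new difficulty: the curve shared by two tori bounded
by meridians need not be a meridian. Our observation is that for three suitably
placed tori it must be one, by a dimension count (Proposition \ref{key}). The
connectivity argument in Lemma \ref{conn} is an instance of Putman's trick
\cite[Lemma 2.1]{Put}.

\section{First properties of automorphisms of $\SM$}\label{prop}

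Curves and proper arcs are considered up to isotopy, and are drawn in minimal
position, that is, without bigons (see \cite[Section 1.2]{FM}). Two of them
\emph{cross} if they cannot be isotoped apart. Otherwise they \emph{miss} each
other; in particular, a curve misses itself. Since $\M$ and $\SM$ are flag
complexes, their automorphisms are the permutations of the vertices that preserve
both crossing and missing. Recall that any two meridians have algebraic
intersection number zero.

A separating meridian $Z$ cuts $H_g$ into two handlebodies, and $S$ into two
subsurfaces, the \emph{sides} of $Z$. When we say that a curve lies in a side, we
exclude $Z$ itself. A separating meridian $X$ with a side of genus $1$ is a
\emph{genus $1$ meridian}, and that side is denoted by $T(X)$. No separating
curve lies in $T(X)$, and exactly one meridian does, namely $\delta(X)$. Distinct
genus $1$ meridians $X,Y$ that miss each other have disjoint tori $T(X),T(Y)$.

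If a curve $\sigma$ meets a meridian $D$ transversely in one point, we write
$D\cup_\sigma D$ for the boundary of a regular neighborhood of $D\cup\sigma$. It
is a genus $1$ meridian with $\delta(D\cup_\sigma D)=D$, and every genus $1$
meridian has this form.

\begin{lemma}\label{band}
Let $Z$ be a separating meridian with sides $F$ and $F'$. Let
$\alpha_1,\ldots,\alpha_n$ be disjoint essential arcs in $F$, where $n$ is at
most the genus of $F'$. Then there are disjoint genus $1$ meridians
$E_1,\ldots,E_n$, all crossing $Z$, such that a curve in $F$ crosses $E_i$ if and
only if it crosses $\alpha_i$.
\end{lemma}

\begin{proof}
Choose disjoint meridians $D_1,\ldots,D_n$ in $F'$ whose union does not separate
$F'$, and cut $F'$ along them. In the cut surface, join the two ends of each
$\alpha_i$ to matching points on the two copies of $D_i$. These $2n$ arcs can be
chosen disjoint, one after another, because cutting along an arc between
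different boundary circles does not disconnect a surface. This extends the
$\alpha_i$ to disjoint curves $\sigma_i$, where $\sigma_i$ meets $D_i$ once and
avoids the other $D_j$. Put $E_i=D_i\cup_{\sigma_i}D_i$.

The curve $E_i$ consists of two parallel copies of $\alpha_i$ and two arcs in
$F'$, each running once around $D_i$. All four arcs are essential, so $E_i$ forms
no bigon with $Z$. Hence $E_i$ crosses $Z$, and any bigon between $E_i$ and a
curve in $F$ is contained in $F$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{types}
Let $\phi$ be an automorphism of $\SM$.\newline
\textbf{(a)} $\phi$ permutes the genus $1$ meridians.\newline
\textbf{(b)} If $V$ is a side of genus $k\geq2$ of a separating meridian $Z$,
then $\phi$ maps the separating meridians in $V$ onto those in a side of genus
$k$ of $\phi(Z)$.
\end{lemma}

\begin{proof}
Form a graph on the vertices of the link $Lk(Z)$ in $\SM$ by joining two of them
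when they cross. A side of genus $1$ contains no vertex, and no edge runs between
the two sides. We claim that the vertices in a side $V$ of genus at least $2$
form a single component.

Fix a genus $1$ meridian $A$ in $V$. Let $E\neq A$ be a vertex in $V$ not joined
to $A$. Then $E$ is essential and non-peripheral in $V\setminus T(A)$, so it
crosses an arc of this surface with both ends on $A$. Lemma \ref{band}, applied
to $A$ and this arc, gives a separating meridian that crosses $A$ and $E$ and
misses $Z$. It lies in $V$, and the claim follows.

Thus the components of the graph correspond to the sides of genus at least $2$.
In particular, $Z$ is a genus $1$ meridian exactly when the graph is connected,
which proves (a). Part (b) follows, since the genus of $V$ is the largest number
of distinct, pairwise disjoint genus $1$ meridians in $V$.
\end{proof}

\section{Triads of genus $1$ meridians}\label{triads}

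From now on $g\geq5$, and $\phi$ is an automorphism of $\SM$. In this section we
prove

\begin{theorem}\label{delta}
If $X,Y$ are genus $1$ meridians with $\delta(X)=\delta(Y)$, then
$\delta(\phi(X))=\delta(\phi(Y))$.
\end{theorem}

\begin{definition}
Three genus $1$ meridians $X_1,X_2,X_3$ form a \emph{triad} if there are
separating meridians $Z,E_1,E_2,E_3$ such that
\begin{itemize}
\item[(i)] $X_1,X_2,X_3$ lie in a side $F$ of $Z$ of genus $2$;
\item[(ii)] $E_1,E_2,E_3$ miss one another, and each of them crosses $Z$;
\item[(iii)] $E_i$ crosses $X_j$ if and only if $i=j$.
\end{itemize}
\end{definition}

By Lemma \ref{types}, $\phi$ takes triads to triads.

\begin{proposition}\label{key}
If $X_1,X_2,X_3$ form a triad, then $\delta(X_1)=\delta(X_2)=\delta(X_3)$.
\end{proposition}

\begin{proof}
Let $\alpha_i$ be an arc of $E_i\cap F$ that meets $X_i$. The three arcs are
disjoint, and $\alpha_i$ crosses $X_i$ and avoids $T(X_j)$ for $j\neq i$. In
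particular they are essential, and no two are parallel.

We first find a curve common to the three tori. Cut $F$ along
$\alpha_2\cup\alpha_3$ and let $P_1$ be the component containing $T(X_1)$. We
claim that $P_1$ is $T(X_1)$ with a collar attached. To see this, replace
$T(X_1)$ by a disk $\Delta$, so that $F$ becomes a one-holed torus. If
$\alpha_2,\alpha_3$ are still essential and non-parallel, they cut this torus
into one disk. If not, then one of them, or the two together, cut off a disk, and
this disk must contain $\Delta$. In both cases the component containing $\Delta$
is a disk, as claimed. Define $P_2$ and $P_3$ in the same way.

Now $\alpha_i$ is an essential arc in the one-holed torus $P_i$, so it cuts $P_i$
into an annulus. This annulus is a component of
$F\setminus(\alpha_1\cup\alpha_2\cup\alpha_3)$, and it lies on both sides of
$\alpha_i$. As none of the three arcs has different components on its two sides,
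there is only one component. So the three annuli coincide; let $d$ be their core.
For each $i$, the curve $d$ is the only non-separating curve in $P_i$ that has
algebraic intersection number zero with $\alpha_i$.

It remains to show that $d$ is a meridian. Orient $\delta(X_i)$ and let $m_i$ be
its class in $H_1(F;\mathbb{Q})\cong\mathbb{Q}^4$. The intersection form on this
space is non-degenerate, and it vanishes on the span of the $m_i$. That span
therefore has dimension at most $2$, and there is a relation
\[
c_1m_1+c_2m_2+c_3m_3=0
\]
with, say, $c_1\neq0$. Intersecting with $\alpha_1$, which avoids $T(X_2)$ and
$T(X_3)$, we get $m_1\cdot\alpha_1=0$. Hence $d=\delta(X_1)$ is a meridian. Since
$d$ lies in every $P_i$, it equals every $\delta(X_i)$.
\end{proof}

Next we show that there are enough triads. Fix a non-separating meridian $D$.
Cutting $H_g$ along its disk gives a handlebody $H'$ of genus $g-1$, whose
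boundary $\Sigma$ carries two copies of the disk. Shrink these to marked points
$p$ and $q$. A simple arc $\sigma$ from $q$ to $p$ closes up in $S$ to a curve
meeting $D$ once, and so gives a genus $1$ meridian $X(\sigma)=D\cup_\sigma D$.
Seen in $\Sigma$, this meridian is the boundary of a regular neighborhood of
$\sigma$, so it depends only on the isotopy class of $\sigma$ relative to $p,q$.
Every $X$ with $\delta(X)=D$ arises in this way.

Call two such arcs \emph{adjacent} if, after an isotopy, their interiors are
disjoint and their union is a non-separating curve in a one-holed torus
$N\subset\Sigma$ bounded by a meridian of $H'$.

\begin{lemma}\label{exist}
If $\sigma_1,\sigma_2$ are adjacent, then $X(\sigma_1),X(\sigma_2)$ belong to a
triad.
\end{lemma}

\begin{proof}
The curve $\sigma_1\cup\sigma_2$ cuts $N$ into a pair of pants. In it, take an
arc $\sigma_3$ from $q$ on one copy of the curve to $p$ on the other. Then $N$ is
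a regular neighborhood of $\sigma_1\cup\sigma_2\cup\sigma_3$: it consists of two
disks, around $p$ and $q$, joined by three bands. Let $\alpha_i$ be the cocore of
the band along $\sigma_i$, and put $X_i=X(\sigma_i)$.

In $S$, the curve $Z=\partial N$ is a separating meridian with a side $F$ of
genus $2$, which contains the $X_i$ and the disjoint arcs $\alpha_i$. The arc
$\alpha_i$ misses $X_j$ for $j\neq i$. It meets the closed-up curve
$\sigma_i\subset T(X_i)$ exactly once, so it is essential and crosses $X_i$. The
other side of $Z$ has genus $g-2\geq3$, and Lemma \ref{band} provides
$E_1,E_2,E_3$.
\end{proof}

\begin{lemma}\label{conn}
Any two simple arcs from $q$ to $p$ are joined by a finite sequence of arcs in
which consecutive terms are adjacent.
\end{lemma}

\begin{proof}
Let $G$ be the group of mapping classes of $(\Sigma,p,q)$ obtained by pushing $p$
around loops in $\Sigma\setminus\{q\}$ (see \cite[Section 4.2]{FM}). Its elements
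are isotopic to the identity once $p$ and $q$ are forgotten, so they preserve
adjacency. Moreover $G$ is transitive on arcs: to carry $\sigma$ to $\sigma'$,
push $p$ back along $\sigma$ until it is close to $q$, turn it about $q$, and
push it out along $\sigma'$.

Write $H'$ as a boundary connected sum of solid tori, and take the corresponding
standard simple loops $a_1,b_1,\ldots,a_{g-1},b_{g-1}$, based at $p$ and avoiding
$q$. Each $a_i\cup b_i$ has as regular neighborhood a one-holed torus bounded by
a meridian. The loops cut $\Sigma$ into a polygon containing $q$. Thus they
generate $\pi_1(\Sigma\setminus\{q\},p)$, and the pushes along them generate $G$.

Fix an arc $\sigma_0$ from $q$ to $p$ inside the polygon, and let $s$ be the push
along one of these loops $\gamma$. The arc $s(\sigma_0)$ runs beside $\sigma_0$
and then beside $\gamma$, on the side from which $\sigma_0$ arrives. Its interior
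is disjoint from $\sigma_0$, and the curve $\sigma_0\cup s(\sigma_0)$ is isotopic
to $\gamma$ in $\Sigma$. So $\sigma_0$ is adjacent to $s(\sigma_0)$, and hence
also to $s^{-1}(\sigma_0)$. By transitivity, any arc has the form
$s_1\cdots s_n(\sigma_0)$, where each $s_k$ is a generator or the inverse of one.
The arcs $s_1\cdots s_k(\sigma_0)$, $0\leq k\leq n$, join it to $\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}]
Put $D=\delta(X)=\delta(Y)$. By Lemmas \ref{conn} and \ref{exist}, we may assume
that $X$ and $Y$ belong to a triad. Then so do $\phi(X)$ and $\phi(Y)$, and
Proposition \ref{key} applies.
\end{proof}

\section{Extension to non-separating meridians}\label{ext}

Define a map $\Phi$ on the vertices of $\M$ by setting $\Phi=\phi$ on separating
meridians and
\[
\Phi(\delta(X))=\delta(\phi(X))
\]
for every genus $1$ meridian $X$. By Theorem \ref{delta} it is well defined, and
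the same construction applied to $\phi^{-1}$ gives its inverse. The following
proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
$\Phi$ is an automorphism of $\M$, and no other automorphism of $\M$ restricts to
$\phi$.
\end{proposition}

\begin{proof}
Let $D,D'$ be distinct disjoint meridians. We show that $\Phi(D)$ misses
$\Phi(D')$. This suffices for the first assertion, because the same argument
applies to $\Phi^{-1}$. We may assume that $D$ is non-separating.

\medskip\noindent
\textbf{Case I:} \emph{$D'$ is separating.} Choose a curve $\sigma$ that meets
$D$ once and avoids $D'$, and put $X=D\cup_\sigma D$. The separating curve
$\phi(D')$ misses $\phi(X)$ and cannot lie in $T(\phi(X))$. So it misses
$\delta(\phi(X))=\Phi(D)$.

\medskip\noindent
\textbf{Case II:} \emph{$D\cup D'$ does not separate $S$.} There are disjoint
genus $1$ meridians $X,X'$ with $\delta(X)=D$ and $\delta(X')=D'$. The tori
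$T(\phi(X))$ and $T(\phi(X'))$ are disjoint, and they contain $\Phi(D)$ and
$\Phi(D')$ respectively.

\medskip\noindent
\textbf{Case III:} \emph{$D'$ is non-separating, but $D\cup D'$ separates $S$.}
Suppose that $C=\Phi(D)$ and $C'=\Phi(D')$ cross. The disks bounded by $D$ and
$D'$ cut $H_g$ into two handlebodies of total genus $g-1$. Hence there are genus
$1$ meridians $A_1,\ldots,A_{g-1}$ whose tori are disjoint from each other and
from $D\cup D'$. By Case I, $C$ and $C'$ miss each $\phi(A_j)$. They differ from
$\delta(\phi(A_j))$ because $\Phi$ is injective. So they lie on the boundary of
the solid torus $W$ that remains when the $g-1$ solid tori bounded by the
$\phi(A_j)$ are cut off from $H_g$.

In the torus $\partial W$, the curves $C$ and $C'$ are non-separating and have
algebraic intersection number zero. They are therefore isotopic there, and so
they form a bigon. Take an innermost one. It contains some $\phi(A_j)$, since $C$
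and $C'$ form no bigon in $S$. Its boundary, pushed slightly inwards, is thus a
separating meridian $B$ of $H_g$. This meridian misses $C$ and $C'$. As it can be
drawn arbitrarily close to $C\cup C'$, it also misses every separating meridian
that misses both $C$ and $C'$. By Case I for $\phi$ and $\phi^{-1}$, the meridian
$E=\phi^{-1}(B)$ has the same two properties with respect to $D$ and $D'$.

This is impossible. Indeed, $D$ and $D'$ lie in the same side $F$ of $E$, because
their union separates $S$. Take a path in $F$ from $E$ to its first point on
$D\cup D'$. Going out along this path, once around the curve reached, and back,
we obtain an essential arc of $F$ that misses $D$ and $D'$. Lemma \ref{band} then
gives a separating meridian that misses $D$ and $D'$ but crosses $E$.

\medskip
For uniqueness, it is enough to show that an automorphism $\theta$ of $\M$ which
fixes all separating meridians is the identity. Suppose that
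$C=\theta(D)\neq D$, so that $C$ and $D$ are non-separating. For each curve
$\sigma$ meeting $D$ once, $C$ misses $X=D\cup_\sigma D$, since $D$ does and
$\theta(X)=X$. As $C\neq\delta(X)$, it lies outside $T(X)$. So $C$ misses $D$ and
every such $\sigma$. But for any two disjoint non-separating curves there is a
curve that meets each of them exactly once, a contradiction.
\end{proof}

\end{document}
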